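\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\opt}{\ell^*}
\newcommand{\Bid}{\textup{\textsc{Fair-Bid}}\xspace}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Fair and Diverse Data Selection without Clusters or Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair Max-Min diversification, $n$ points of a metric space are divided into
$m$ groups. The task is to pick $k_i$ points from group $i$, and $k$ in total,
so that the closest two are as far apart as possible. Moumoulidou, McGregor and
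Meliou proved that a $\frac{1}{3m-1}$-approximation can be computed in time
$O(kn+k^2m^2\log(km))$. Their proof clusters the points and then solves a
maximum flow problem. We prove the same theorem, running time included, with
neither step. Each point counts how often it has tried to enter the solution,
and it enters when its count exceeds that of every nearby selected point. The
analysis consists of one invariant and the pigeonhole principle. It also
improves the guarantee to $\frac{1}{2m+4}$ for $m\geq 6$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A small sample of a large dataset is often expected to meet two demands. Its
items should not resemble one another (\emph{diversity}), and each group in the
data should receive a prescribed number of places (\emph{fairness}). A greedy
algorithm handles either demand alone. Together they are harder, because an
early choice for one group may lie next to the only usable item of another. An
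algorithm must therefore either plan its choices globally or be able to take
them back.

\head{Our focus.}
Moumoulidou, McGregor and Meliou~\cite{MMM} formalized this task as \emph{fair
Max-Min diversification}. Their main theorem (Theorem~3 in the arXiv version)
gives a $\frac{1}{3m-1}$-approximation for $m$ disjoint groups in time
$O(kn+k^2m^2\log(km))$, by planning globally. We show that a simple rule for
taking choices back gives a short and self-contained proof of this theorem.

\subsection*{Contrast with prior work}

Table~\ref{tab:prior} lists the closest results for general metrics and exact
quotas.

\head{Clustering and flow.}
The proof in~\cite{MMM} thins each group at one distance threshold and joins the
remaining points into a graph at a second threshold. It bounds the diameters of
the connected components and builds a network that assigns components to groups.
It then exhibits a large flow by treating ``critical'' and ``non-critical''
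groups separately, and appeals to flow integrality and a maximum flow algorithm.
Addanki et al.~\cite{AMMM} grow the clusters greedily and keep the reduction to
flow. Their guarantee is better than ours, and their stated running time is
larger.

\head{Local search and rounding.}
Recent algorithms achieve guarantees that do not depend on $m$. Mahabadi et
al.~\cite{MNS} and Ansari et al.~\cite{Ansari} repair a fair solution by
exchanges whose size may be exponential in $m$. Mestre et al.~\cite{MTW} round a
linear program in time exponential in $k$. These running times are not
polynomial in general, so the results do not imply the theorem of~\cite{MMM}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llll@{}}
\toprule
 & \textbf{Guarantee} & \textbf{Running time} & \textbf{Main tools}\\
\midrule
\cite{MMM} & $\frac1{3m-1}$ & $O(kn+k^2m^2\log(km))$ & connected components, maximum flow\\
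\cite{AMMM} & $\frac1{(m+1)(1+\epsilon)}$ & $O(nkm^3\epsilon^{-1}\log n)$ & greedy clusters, maximum flow\\
\cite{MNS} & $\frac16$ & $2^{O(m2^m)}\operatorname{poly}(n)$ & repair trees, sparsification\\
\cite{Ansari} & $\frac14$ & polynomial for fixed $m$ & repair vectors, Steinitz lemma\\
\cite{MTW} & $\frac14$ & $2^{O(k)}\operatorname{poly}(n)$ & linear program, Haxell's method\\
This paper & $\max\{\frac1{3m-1},\frac1{2m+4}\}$ & $O(kn+k^2m^2\log(km))$ & one counter per point\\
\bottomrule
\end{tabular}
\caption{Algorithms for fair Max-Min diversification.}\label{tab:prior}
\end{table}

\head{Outline of contributions.}
After the definitions in Section~\ref{sec:background}, the proof has two parts.
\begin{itemize}
\item We replace the clustering, the network and the flow computation by a
single loop with a single threshold (Section~\ref{sec:basic}). No result about
flows or matchings is used.
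\item We choose the threshold by binary search, as in~\cite{MMM}. For
$2\leq m\leq 4$ we then run the same loop at most twelve more times. This gives
the theorem for every $m$ (Section~\ref{sec:final}).
\end{itemize}

\section{Background and Definitions}\label{sec:background}

\head{Problem definition.}
The input is a set $\cU$ of $n$ points, partitioned into \emph{colors}
$\cU_1,\dots,\cU_m$, a pseudometric $d$ that can be evaluated in constant time,
and integer quotas $0\leq k_i\leq|\cU_i|$ with sum $k$. A set $\cS\subseteq\cU$
is \emph{fair} if $|\cS\cap\cU_i|=k_i$ for all $i$. Its \emph{diversity}
$\diver(\cS)$ is the least distance between two of its points, and $\opt$ is the
largest diversity of a fair set. We assume $k\geq2$, since otherwise the problem
is trivial. We discard the colors with $k_i=0$, so that $m\leq k$. Throughout,
``within $\delta$'' means at distance at most $\delta$.

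\head{Candidate lists.}
For $Y_i\subseteq\cU_i$, let $r_i=\max_{u\in\cU_i}\min_{y\in Y_i}d(u,y)$ be its
covering radius. We call $Y_i$ a \emph{list} for color $i$ if
\[
Y_i=\cU_i,\qquad\text{or}\qquad |Y_i|=k\ \text{ and }\ \diver(Y_i)\geq r_i .
\]
The farthest-first algorithm GMM~\cite{Gonzalez,RRT,Tamir} finds a list of at
most $k$ points. It starts from any point of $\cU_i$ and repeatedly adds an
unpicked point farthest from those picked, until it has $k$ points or all of
$\cU_i$. If $r_i>0$, some point at distance $r_i$ from the final set was
available at every step, so $\diver(Y_i)\geq r_i$. By storing each point's
distance to the picked set, GMM computes $Y_i$ and $r_i$ in time $O(k|\cU_i|)$.

\section{Approximating Diversity by Bidding}\label{sec:algs}

\subsection{Fair-and-Diverse Selection: A Fixed Threshold}\label{sec:basic}

\head{Algorithm and intuition.}
\Bid (Algorithm~\ref{alg:bid}) takes a list for each color and a threshold
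$\delta$. It maintains a set $\cS$ of points that are more than $\delta$ apart.
Color $i$ is \emph{short} if $|\cS\cap\cU_i|<k_i$. A short color lets one of its
points \emph{bid}, which raises that point's counter by one. The bidder
\emph{wins} if its counter exceeds those of all other selected points within
$\delta$, and it then \emph{evicts} them.

Counters never exceed $m$, and this cap serves two purposes. Counters rise along
any chain of evictions, so no chain travels farther than $m\delta$. Also, when a
whole list reaches the cap, the other $m-1$ colors cannot fill all $m$ levels
below it. The empty level will identify a set of colors that is too crowded.

\begin{algorithm}[ht]
\caption{\Bid}\label{alg:bid}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $\delta\geq0$ and lists $Y_1,\dots,Y_m$, with the colors
numbered so that $r_1\leq\dots\leq r_m$
\State $\cS\gets\emptyset$, and $c(x)\gets0$ for all $x\in Y=\bigcup_iY_i$
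\While{some color is short}
  \State $i\gets$ the first short color
  \State $x\gets$ a point of $Y_i$ with the smallest counter
  \Comment{possibly $x\in\cS$}
  \State \textbf{if} $c(x)=m$ \textbf{then abort}
  \State $c(x)\gets c(x)+1$ \Comment{$x$ bids}
  \State $N\gets\{s\in\cS\setminus\{x\}: d(s,x)\leq\delta\}$
  \State \textbf{if} $c(s)<c(x)$ for all $s\in N$ \textbf{then}
  $\cS\gets(\cS\setminus N)\cup\{x\}$ \Comment{$x$ wins}
\EndWhile
\State \Return $\cS$
\end{algorithmic}
\end{algorithm}

\head{Running-time analysis.}
There are at most $m|Y|$ bids. Reading each list cyclically yields a point with
the smallest counter in constant time. Since $|\cS|\leq k$ and $m\leq k$, a bid
takes time $O(k)$, and a run takes time $O(km|Y|)$.

\head{Approximation-factor analysis.}
A color gains a point only when it is short, and a winner evicts every other
selected point within $\delta$. So no quota is ever exceeded, and a returned set
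is fair with diversity greater than $\delta$. It remains to show that an abort
bounds $\opt$. The key is the following invariant.

\begin{lemma}\label{lem:proxy}
After every iteration, each $y\in Y$ with $c(y)\geq1$ has a \emph{proxy}: a point
$s\in\cS$ with
\[
c(s)\geq c(y)\qquad\text{and}\qquad d(y,s)\leq c(s)\,\delta .
\]
\end{lemma}

\begin{proof}
The claim is vacuous at the start. Consider a bid by $x$. If $x$ wins, it is its
own proxy. If it loses, some $s\in N$ has $c(s)\geq c(x)\geq1$ and is a proxy
for $x$. Any other point $y$ keeps its proxy $s$ unless $x$ evicts $s$. In that
case $c(x)\geq c(s)+1>c(y)$ and $d(y,x)\leq c(s)\delta+\delta\leq c(x)\delta$,
so $x$ is a proxy for $y$.
\end{proof}

The next lemma bounds what is lost by using lists in place of the whole input.

\begin{lemma}\label{lem:radius}
If \Bid aborts, then $r_i\leq2\delta$ for every color $i$ that has bid.
\end{lemma}

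\begin{proof}
By the numbering, it suffices to treat the largest color $j$ that has bid, and
we may assume $Y_j\neq\cU_j$. When $j$ first bids, no smaller color is short. A
bid with counter $1$ evicts nobody, so $j$ goes on bidding until it meets its
quota or every point of $Y_j$ has bid once. It cannot meet its quota in this
stretch, for then the algorithm would return or a larger color would bid. So at
the end of the stretch $|\cS|<k$, and each of the $k$ points of $Y_j$ is within
$\delta$ of a point of $\cS$. Two of them share such a point, and hence
$r_j\leq\diver(Y_j)\leq2\delta$.
\end{proof}

\begin{theorem}\label{thm:basic}
\Bid either returns a fair set of diversity greater than $\delta$ or aborts. If
it aborts, then $\opt\leq(2m+4)\delta$. If it aborts with $Y_i=\cU_i$ for all
$i$, then $\opt\leq2m\delta$.
\end{theorem}

\begin{proof}
At the abort, let $h_i$ be the smallest counter in $Y_i$. Only a smallest counter
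of a list is ever raised, so every counter in $Y_i$ is $h_i$ or $h_i+1$. The
aborting color has $h_i=m$. There are only $m-1$ other colors, so some
$g\in\{0,\dots,m-1\}$ differs from every $h_i$. Let
\[
I=\{i:h_i>g\},\qquad T=\cS\cap\bigcup_{i\in I}\cU_i,\qquad r=\max_{i\in I}r_i .
\]
A point of $Y$ has counter greater than $g$ exactly when its color is in $I$. By
Lemma~\ref{lem:proxy}, each such point has a proxy in $T$, at distance at most
$m\delta$. Hence every point of $\bigcup_{i\in I}\cU_i$ is within $r+m\delta$ of
a point of $T$.

The aborting color is short and lies in $I$, so $|T|<\sum_{i\in I}k_i$. An
optimal fair set has $\sum_{i\in I}k_i$ points with colors in $I$, so two of
them are within $r+m\delta$ of the same point of $T$. Therefore
$\opt\leq2r+2m\delta$. Every color in $I$ has bid, so $r\leq2\delta$ by
Lemma~\ref{lem:radius}. If $Y_i=\cU_i$ for all $i$, then $r=0$.
\end{proof}

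\subsection{Fair-and-Diverse Selection: Choosing the Threshold}\label{sec:final}

\head{Final algorithm.}
Compute the lists with GMM, so that $|Y|\leq km$. Let $\delta_1<\dots<\delta_q$
be the distances that occur between distinct points of $Y$. We maintain indices
$a\leq b$ and a fair set $\cS\subseteq Y$ such that
\[
\diver(\cS)\geq\delta_a\qquad\text{and}\qquad
\text{\Bid aborts with threshold }\delta_b .
\]
Both conditions hold for $a=1$, $b=q$ and any fair $\cS\subseteq Y$. While
$a<b$, run \Bid with threshold $\delta_t$, where $t=\lfloor(a+b)/2\rfloor$. If
it aborts, set $b=t$. Otherwise replace $\cS$ by its output and set $a=t+1$.
When $a=b$, Theorem~\ref{thm:basic} gives
\begin{equation}\label{eq:search}
\opt\leq(2m+4)\,\delta_a\leq(2m+4)\diver(\cS).
\end{equation}
If $2\leq m\leq4$, continue as follows. Run \Bid with $Y_i=\cU_i$ and
$\delta=\frac54\diver(\cS)$, replace $\cS$ by the output, and repeat until a run
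aborts. In all cases, return the last $\cS$.

\begin{theorem}\label{thm:main}
For every $m\geq1$, a fair set of diversity at least
$\opt/\min\{3m-1,\,2m+4\}$ can be computed deterministically in time
$O(kn+k^2m^2\log(km))$.
\end{theorem}

\begin{proof}
The lists take time $O(kn)$, and sorting takes time $O(k^2m^2\log(km))$. The
binary search makes $O(\log(km))$ runs of cost $O(k^2m^2)$ each. Any further
runs only increase $\diver(\cS)$, so the factor $2m+4$ follows
from~\eqref{eq:search}. For $m\geq5$ we have $2m+4\leq3m-1$ and are done.

For $2\leq m\leq4$, the further runs start with $\opt\leq12\diver(\cS)$. Each
successful run returns a set whose diversity exceeds $\frac54$ times the
previous one, and $(\frac54)^{12}>12$. So there are at most twelve runs, each of
cost $O(kmn)=O(kn)$. By Theorem~\ref{thm:basic}, the final abort gives
$\opt\leq\frac52m\diver(\cS)\leq(3m-1)\diver(\cS)$.

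For $m=1$, the output is $Y_1$ and the usual analysis of GMM applies. Every
point is within $\diver(Y_1)$ of one of the first $k-1$ points picked. Two of
the $k$ optimal points share such a point, so $\opt\leq2\diver(Y_1)$.
\end{proof}

\section{Related Work}\label{sec:related}

\head{Ideas taken from earlier work.}
Running GMM on each color and searching over the distances among the resulting
points are both from~\cite{MMM}. So is the counting step that ends the proof of
Lemma~\ref{lem:radius}, which appears in their analysis of \textsc{Fair-GMM}.
Inserting a point and removing those that conflict with it is also the basic
move in~\cite{Ansari,MNS}. There, many such moves are combined so that the
solution stays fair, whereas \Bid makes one at a time and lets colors fall
short.

The counters come from matching theory. They play the role of prices in
Bertsekas's auction algorithm~\cite{Bertsekas} and of labels in the
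push--relabel method of Goldberg and Tarjan~\cite{GT}. The empty level $g$
corresponds to the gap heuristic for that method~\cite{DM}. The closest rule is
Kir\'aly's promotion step for stable marriage~\cite{Kiraly}, which
Kavitha~\cite{Kavitha} extended to many levels: a proposer who has been rejected
everywhere goes through the same list again with higher priority. Our
contribution is to run such a rule directly on the metric space, where closeness
is not transitive and one bid may evict several points. Lemma~\ref{lem:proxy}
shows that the counters then control distances as well, and this is what makes
clustering unnecessary.

Some form of matching cannot be avoided. Given a bipartite graph, take its edges
as points, colored by their left endpoints, with all quotas equal to $1$. Put two
edges at distance $0$ if they share a right endpoint and at distance $1$
otherwise. A fair set of positive diversity is exactly a matching that covers
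the left side. In our proof, this part of the problem is handled by the choice
of $g$ in Theorem~\ref{thm:basic}.

\head{Other settings.}
Fair Max-Min diversification has also been studied for data streams~\cite{WFM},
for Euclidean inputs~\cite{AMMM,Kurkure}, for small quotas~\cite{AT}, and for
overlapping groups~\cite{MNS,MMM}. We do not treat these variants.

\section{Summary and Future Directions}\label{sec:summary}

We proved the main theorem of~\cite{MMM} with one bidding loop in place of
clustering and maximum flow. The running time is the same, and the guarantee is
at least as good for every $m$.

\head{Swap algorithms.}
Moumoulidou et al.\ suggested that extending their two-color swap algorithm to
more colors might improve on $\frac1{3m-1}$. \Bid is a swap algorithm for any
number of colors. On the whole input it succeeds whenever $\delta<\opt/(2m)$,
which for $m=2$ is the constant $\frac14$ of their algorithm.

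\head{Shorter eviction chains.}
The factor $m$ in our guarantee comes only from the length of the eviction
chains in Lemma~\ref{lem:proxy}. It would be interesting to find a bidding rule
that keeps these chains short and still makes only polynomially many bids.

\end{document}
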